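\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\size}[1]{\mathrm{#1}(f)}
\newcommand{\node}[4]{\langle #1 \mathbin{:} #2 \rightarrow #3, #4 \rangle}

\begin{document}

\title{Size Bounds for Chain-Reduced Decision Diagrams\\ by Counting Subfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bryant showed that chain reduction never enlarges a binary decision diagram (BDD) or a zero-suppressed decision diagram (ZDD), that the chain-reduced ZDD is at most twice as large as the BDD, and that the chain-reduced BDD is at most three times as large as the chain-reduced ZDD. We prove these bounds without converting one kind of diagram into another. The nodes of all four diagrams are subfunctions of the represented function, and each bound follows from an inclusion between sets of subfunctions. No minimality theorem for chained diagrams is needed. A single family of graphs, read once as ZDDs and once as BDDs, shows that both constants are tight and attains the exact worst cases.
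\end{abstract}

\section{Introduction}

Reduced ordered binary decision diagrams (BDDs) \cite{bryant86} and zero-suppressed decision diagrams (ZDDs) \cite{minato93} represent a Boolean function by a graph from which one kind of node has been left out. They omit different kinds, and either diagram can exceed the other in size by a factor linear in the number of variables \cite{knuth,wegener}. Bryant \cite{bryant17} introduced {\em chain-reduced} versions, CBDDs and CZDDs, in which a run of similar nodes is stored as one node.

Fix the variable order, and write $T(f)$ for the size of the diagram of type $T$ for $f$, counting both leaves. The main theorem of \cite{bryant17} is that every Boolean function $f$ satisfies
\begin{align}
\size{CBDD} &\leq \size{BDD}, \label{eqn:cb-b}\\
\size{CZDD} &\leq \size{ZDD}, \label{eqn:cz-z}\\
\size{CBDD} &\leq 3\,\size{CZDD}, \label{eqn:cb-cz}\\
\size{CZDD} &\leq 2\,\size{BDD}, \label{eqn:cz-b}
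\end{align}
and that the constants 3 and 2 cannot be lowered. In particular, $\size{CBDD} \leq 3\,\size{ZDD}$.

Bryant derives Equations \ref{eqn:cb-cz} and \ref{eqn:cz-b} from two graph conversions. These are quick to describe, but their outputs need not be reduced. To complete that argument, one must check that each output represents $f$ and show that an unreduced chained diagram is never smaller than the CBDD or CZDD of its function. This minimality property is used in \cite{bryant17} without proof. Tightness is shown there by drawings of two separate families.

Our proof needs neither the conversions nor minimality. It starts from the textbook description of BDD and ZDD nodes as subfunctions, which Knuth \cite{knuth} uses to compare those two types. A subfunction other than $f$ disappears under chain reduction if all of its parents absorb it. Inspecting one parent that fails to do so gives each bound in a few lines. The resulting accounts, three per CZDD node and two per BDD node, are Bryant's. What is new is that they are applied directly to the nodes of the reduced diagrams.

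Other ways of combining the BDD and ZDD rules include tagged BDDs \cite{vandijk}, edge-specified reductions \cite{babar}, and the functional framework of Thibault and Ghorbal \cite{thibault}. These put labels on edges, and so count different nodes. Bryant's is the only earlier proof of Equations \ref{eqn:cb-cz} and \ref{eqn:cz-b} known to us.

The paper recalls the description of BDDs and ZDDs, identifies the nodes that survive chain reduction, and proves the bounds and their tightness. It ends by determining the exact worst cases.

\section{BDDs and ZDDs}

Let $f$ be a function of $x_1, \ldots, x_n$. A {\em subfunction at level $l$}, for $1 \leq l \leq n+1$, is a function of $x_l, \ldots, x_n$ obtained from $f$ by fixing the earlier variables. Subfunctions at different levels are regarded as distinct. If $g$ has level $l \leq n$, then setting $x_l$ to 0 and to 1 gives its {\em cofactors} $g_0$ and $g_1$ at level $l+1$. We call $g$ a {\em parent} of each. The word ``parent'' always has this meaning, whereas ``child'' refers to an edge of a diagram.

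Among the subfunctions at levels $1, \ldots, n$, let
\[
B = \{\, g : g_0 \neq g_1 \,\}, \qquad Z = \{\, g : g_1 \neq 0 \,\}.
\]
These are the {\em beads} and {\em zeads} of Knuth \cite[Section 7.1.4]{knuth}. A subfunction lies outside both sets exactly when $g_0 = g_1 = 0$. Thus, at levels $1, \ldots, n$,
\begin{equation}
g \in B \cup Z \quad \Longleftrightarrow \quad g \neq 0. \label{eqn:cover}
\end{equation}

The BDD of $f$ has $B$ as its set of nonleaf nodes, and the ZDD has $Z$. The leaves $\zero$ and $\one$ are the constants at level $n+1$. In either diagram, let $[h]$ be the first node in the sequence $h, h_0, h_{00}, \ldots$. The root is $[f]$, and the children of node $g$ are
\[
\lo(g) = [g_0], \qquad \hi(g) = [g_1].
\]
Note that $h = 0$ implies $[h] = \zero$.

This description agrees with the usual one by reduction rules \cite{knuth,wegener}. That is, an ordered diagram with no duplicate or unreachable nonleaf nodes is the BDD of some function if no node has equal children, and it is the ZDD of some function if no $\hi$ child is $\zero$.

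\section{Chains and Reductions}

We use Bryant's definition of chain reduction. The notation $\node{t}{b}{r}{s}$ stands for a node spanning levels $t$ through $b$, with $\hi$ child $r$ and $\lo$ child $s$. Initially each node spans only its own level. Given a nonleaf node $v = \node{m+1}{b}{r}{s}$, the rule rewrites
\[
u = \node{t}{m}{r}{v} \ \mbox{ in a BDD}, \qquad
u = \node{t}{m}{v}{v} \ \mbox{ in a ZDD},
\]
as $\node{t}{b}{r}{s}$. Applying the rule as long as possible and discarding unreachable nonleaf nodes yields the CBDD or the CZDD.

A rewritten node keeps its top level and encodes the same subfunction, so we keep its name. Call the remaining nonleaf nodes {\em survivors}. They form sets
\[
B^* \subseteq B, \qquad Z^* \subseteq Z,
\]
which already proves Equations \ref{eqn:cb-b} and \ref{eqn:cz-z}.

Say that $p$ {\em links to} $g$ if the rule applies to $u = p$ and $v = g$ in the original diagram. Explicitly, this means
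\begin{center}
\begin{tabular}{ll}
in the BDD: & $p, g \in B$, \ $g = p_0$, \ and $\hi(p) = \hi(g)$; \\
in the ZDD: & $p, g \in Z$ \ and $g = p_0 = p_1$.
\end{tabular}
\end{center}
The {\em chain} of a nonleaf node $u$ starts at $u$ and follows links as far as possible. It may consist of $u$ alone. During reduction, $u$ always spans an initial segment of its chain and has the original children of that segment's last member. Indeed, the rule applies exactly when that member has a link, and it appends the next segment. So in the end, $u$ points to the original children of the last member of its chain.

From now on, ``child'' refers to the original diagram. Both types have the following properties.
\begin{description}
\item[Property 1:] Every nonleaf node lies on the chain of a survivor.
\item[Property 2:] A nonleaf child of $p$ survives if $p$ does not link to it.
\item[Property 3:] Every survivor $g \neq f$ has a parent that does not link to it.
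\end{description}

For Properties 1 and 2, suppose that $p$ lies on the chain of a survivor and has a nonleaf child $g$. If $p$ links to $g$, then $g$ lies on the same chain. Otherwise, either $p$ is the last member or $g$ is the common $\hi$ child of a BDD chain. In both cases $g$ is a child of the last member, so it survives. Since the root is never discarded, both properties follow by induction from the root.

For Property 3, write $g = [h]$, where $h$ is either $f$ or a cofactor of the last member $q$ of a chain. If $g = h$, then $q$ is a parent of $g$ that links to nothing. If $g \neq h$, then the term before $g$ in $h, h_0, h_{00}, \ldots$ is a parent of $g$ that is not a node at all.

\section{Size Ratio Bounds}

\paragraph{The factor 3.}
We claim that
\[
B^* \ \subseteq\ \{f\} \ \cup \ \bigcup_{p \in Z} \{p, p_0, p_1\}.
\]
Suppose that $g \in B^*$ lies outside the right-hand side, and let $p$ be any parent of $g$. Neither $p$ nor $g$ is in $Z$, so $p_1 = 0$ and $g_1 = 0$. Since $g \neq 0$, we get $g = p_0$ and $p \in B$, with $\hi(p) = \hi(g) = \zero$. Thus every parent links to $g$ in the BDD, contradicting Property 3.

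By Property 1, $Z$ is covered by $|Z^*|$ chains of the ZDD. In such a chain, every member before the last has the next member as both cofactors, and so is not in $B$. Among the members of the chain and their cofactors, only three can therefore be in $B$: the last member and its two cofactors. Hence
\begin{equation}
|B^*| \leq 3\,|Z^*| + 1. \label{eqn:three}
\end{equation}
Counting the leaves gives Equation \ref{eqn:cb-cz}.

\paragraph{Tightness of the factor 3.}
For $k \geq 1$, take $n = 2k+1$. Let $G_k$ have nonleaf nodes $v_1, \ldots, v_k$, with $v_i$ at level $2i$ and $v_1$ as the root. Its edges are
\[
\hi(v_i) = v_{i+1}, \qquad \lo(v_i) = v_{i+2}, \qquad \mbox{where } v_{k+1} = \one \mbox{ and } v_{k+2} = \zero.
\]
This graph is both a reduced BDD and a reduced ZDD. Choose either reading, and let $f$ be the function represented. Each $v_i$ has distinct children and a $\hi$ child other than $\zero$, so $v_i \in B \cap Z$.

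Only one of the $2k$ edges leads to $\zero$. Let $P$ consist of $f$ and the cofactors that correspond to the other $2k-1$ edges. These $2k$ subfunctions are nonzero. They are distinct, since any two at the same level are the two cofactors of one $v_i$. They lie at the odd levels $1, 3, \ldots, n$, where $G_k$ has no nodes. By Equation \ref{eqn:cover}, they are all nodes of the diagram of the {\em other} type for $f$, where each is the root or a child of some $v_i$.

Now read $G_k$ as a ZDD. It has no links, so $|Z^*| = k$. In the BDD of $f$, a node at an odd level is not in $Z$ and so has $\hi$ child $\zero$, whereas $v_i$ has its $\hi$ child in $P$. Thus no link enters or leaves any $v_i$. All the $v_i$ survive by Property 1, and all of $P$ survives by Property 2. This gives
\[
\size{CZDD} = k+2, \qquad \size{CBDD} \geq 3k+2,
\]
so no constant below 3 works for all $k$.

\paragraph{The factor 2.}
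We claim that
\[
Z^* \ \subseteq\ \{f\} \ \cup \ \bigcup_{p \in B} \{p_0, p_1\}.
\]
Suppose that $g \in Z^*$ lies outside the right-hand side, and let $p$ be any parent of $g$. Then $p \notin B$, so $p_0 = p_1 = g \neq 0$, and hence $p \in Z$. Thus every parent links to $g$ in the ZDD, contradicting Property 3. It follows that
\begin{equation}
|Z^*| \leq 2\,|B| + 1. \label{eqn:two}
\end{equation}
Counting the leaves gives Equation \ref{eqn:cz-b}.

\paragraph{Tightness of the factor 2.}
Read the same graph $G_k$ as a BDD. In the ZDD of $f$, no link leaves $v_i$, because its cofactors differ. All of $P$ survives by Property 2, giving
\[
\size{BDD} = k+2, \qquad \size{CZDD} \geq 2k+2.
\]
So no constant below 2 works, and the proof of the theorem is complete.

\section{Observations}

The same counts determine the worst cases exactly. Suppose that $Z$ is nonempty, and let $q$ be a member of greatest level. Each later level has at most one nonzero subfunction, the indicator of the all-zero assignment. The cofactors of $q$ therefore supply at most one member of $B^*$, rather than two. Since $q$ ends one of the chains that we counted, the term $+1$ in Equation \ref{eqn:three} can be dropped.

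Likewise, suppose that $B$ is nonempty. A member of greatest level has two distinct constant cofactors. One of them is 0 and is not in $Z^*$, so the term $+1$ in Equation \ref{eqn:two} can be dropped too. Whenever the diagram on the right has a nonleaf node, we obtain
\begin{align*}
\size{CBDD} &\leq 3\,\size{CZDD} - 4, \\
\size{CZDD} &\leq 2\,\size{BDD} - 2.
\end{align*}
The two readings of $G_k$ attain these bounds for every size $k + 2 \geq 3$ of the diagram on the right.

\end{document}
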